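\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\SG}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\V}{\mathrm{V}}

\title{Semi-linear parabolic equations on the Sierpinski gasket:\\ a short proof of well-posedness and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Qian on existence, uniqueness and space-time regularity for parabolic equations on the Sierpinski gasket whose non-linear term is carried by the Kusuoka measure $\mu$. The heat semigroup sends a measure $g\mu$, with $g\in L^2(\mu)$, to a function whose energy norm is $O(t^{-d_s/2})$. Since $d_s<2$, Duhamel's integral converges absolutely in the energy space, and one contraction yields both the solution and the uniform bound on its energy. Heat kernel estimates and approximation arguments are not needed. The proof also reaches the endpoint H\"older exponent $\frac32(1-d_s/2)$ in time. We show that the dual space in the original statement has to be that of the functions vanishing on the boundary.
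\end{abstract}

\noindent{\small\textbf{Keywords}\enskip Dirichlet forms, Kusuoka measure, mild solutions, semi-linear parabolic equations, Sierpinski gasket

\smallskip
\noindent\textbf{Mathematics Subject Classification}\enskip 28A80, 35K58}

\section{Introduction}

Diffusion on the Sierpinski gasket is described by a Dirichlet form, and its linear theory is well understood (see e.g.\ \cite{BP88,Ki01}). First-order terms bring in a feature with no Euclidean counterpart. Mass is distributed according to the Hausdorff measure $\nu$, whereas gradients are defined almost everywhere for a measure $\mu$ which, as S.~Kusuoka showed in \cite{Ku89}, is singular to $\nu$.

Non-linear diffusion equations without gradients were studied in \cite{Hu01}, and equations with first-order terms in \cite{HRT13,HM20,HM22}, among other works. In connection with backward stochastic differential equations, X.~Liu and Z.~Qian \cite{LQ18} proposed the equation
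\[
\partial_tu\,d\nu=\Lap u\,d\nu+f(t,x,u,\nabla u)\,d\mu .
\]
Their main theorem on it \cite[Theorem 4.16]{LQ19} gives existence, uniqueness, stability, a uniform bound on the energy, and H\"older continuity. Their proof, the only one we know, is built on Sobolev inequalities between $\mu$ and $\nu$. It constructs Duhamel's integral as a limit of truncated integrals by energy estimates, and solves the equation by further energy estimates for the Picard iterates. The uniform bound on the energy requires a separate argument, with a real-variable lemma for $\log\E(u(t))$. H\"older continuity is derived from the heat kernel and resolvent estimates of \cite{BP88}.

In this paper these steps are replaced by the inequality
\begin{equation}\label{eq:key}
\E\big(P_t(g\mu)\big)^{1/2}\le C\,t^{-d_s/2}\,\|g\|_{L^2(\mu)},\qquad d_s/2=\log3/\log5<1,
\end{equation}
which we prove directly from self-similarity. Its right side is integrable at $t=0$. So Duhamel's formula needs no regularisation, and it defines a contraction of $L^p$ in time with values in the energy space. The case $p=2$ is well-posedness. The case $p=\infty$ is the uniform bound on the energy, which contains the H\"older continuity in space. H\"older continuity in time follows by integrating a variant of \eqref{eq:key}. We obtain the endpoint exponent, which is excluded in \cite{LQ19}, and we do not need $f$ to vanish at $u=\nabla u=0$.

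The tools are not new. Solving a semi-linear equation by means of an integrable smoothing bound is the classical method of \cite{FK64,Hen81}; see \cite{AQ04} for measure-valued non-linearities. The exponential weight goes back to \cite{Bie56}, and the identification of weak and mild solutions is standard (cf.\ \cite{Ball77}). On metric measure spaces, weighted contractions and the action of a semigroup on dual spaces are used for noise-driven equations in \cite{HIZ13}. M.~Hinz and M.~Meinert \cite{HM20} remark that semigroup methods solve the Burgers equation on the gasket for small times under additional conditions. Our Lemma \ref{lem:sob} is an additive form of two special cases of the inequalities in \cite[Section 3]{LQ19}, and the idea of summing over cells is taken from there (see also \cite{HR16}). What we contribute is the observation that \eqref{eq:key} and its variants give the whole theorem.

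One correction to the statement is necessary. In \cite{LQ19} the derivative $\partial_tu$ is placed in the dual of all functions of finite energy, although the equation is tested only against those vanishing on the boundary. Read literally, the existence assertion then fails for some initial values in $L^2(\nu)$, even when $f=0$. We use the dual of the test functions. We also prove that the literal estimates do hold for $u(t)-P_tu(0)$, so that the free evolution is the only obstruction.

Section \ref{sec:pre} collects the standard facts that we use. The Sobolev inequalities and \eqref{eq:key} are proved in Section \ref{sec:sob}, and the theorem in Section \ref{sec:pde}. Section \ref{sec:form}, on which the proof does not depend, justifies our formulation. The general Sobolev inequalities and the Burgers equation, which are also treated in \cite{LQ19}, are not considered here.

\section{Preliminaries}\label{sec:pre}

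The facts recalled without proof can be found in \cite[Chapters 2 and 3]{Ki01} and \cite{Ku89}. We write $C$ for universal constants, and indicate any dependence on parameters by subscripts.

\subsubsection*{The Sierpinski gasket}

Let $\V_0=\{p_1,p_2,p_3\}$ be the vertices of a unit equilateral triangle, and let $\mathbf F_i(x)=(x+p_i)/2$. The gasket $\SG$ is the non-empty compact set with $\SG=\bigcup_i\mathbf F_i(\SG)$. For a word $w=w_1\dots w_m$ of length $|w|=m$ in the letters $1,2,3$, put $\mathbf F_w=\mathbf F_{w_1}\circ\dots\circ\mathbf F_{w_m}$ and $\SG_w=\mathbf F_w(\SG)$, and let $\V_m=\bigcup_{|w|=m}\mathbf F_w(\V_0)$. The Hausdorff measure $\nu$ is normalised by $\nu(\SG_w)=3^{-|w|}$. With $d_s=2\log3/\log5$, we set
\[
\gamma=1-d_s/2,\qquad \theta=3\gamma/2 .
\]
Thus $5^{\gamma}=5/3$ and $0<\gamma<\theta<1$. The norm and inner product of $L^2(\nu)$ are written $\|\cdot\|_\nu$ and $\langle\cdot,\cdot\rangle_\nu$, and similarly for other measures. The supremum norm is $\|\cdot\|_\infty$.

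\subsubsection*{The standard Dirichlet form}

Let $(\E,\F)$ be the standard Dirichlet form on $L^2(\SG;\nu)$, with $\E(v)=\E(v,v)$ and $\|v\|_\F^2=\E(v)+\|v\|_\nu^2$. Then $\F\subseteq C(\SG)$, and every $v\in\F$ satisfies
\begin{gather}
\sum_{|w|=m}\E(v\circ\mathbf F_w)=(3/5)^m\E(v),\qquad
\sum_{|w|=m}\|v\circ\mathbf F_w\|_\nu^2=3^m\|v\|_\nu^2,\label{eq:ss}\\
|v(x)-v(y)|^2\le R(x,y)\,\E(v),\qquad x,y\in\SG.\label{eq:res}
\end{gather}
Here $R$ is the resistance metric, which is comparable to $|x-y|^{\log(5/3)/\log2}$. On the space $\F_0=\{v\in\F:v|_{\V_0}=0\}$, \eqref{eq:res} gives
\begin{equation}\label{eq:poin}
\|v\|_\infty\le C\,\E(v)^{1/2}.
\end{equation}
We give $\F_0$ the norm $\E^{1/2}$, which is equivalent to $\|\cdot\|_\F$, and regard $L^2(\nu)$ as a subspace of the dual $\F_0^*$.

Let $\Lap$ be the generator of $(\E,\F_0)$ on $L^2(\nu)$, and let $P_t=e^{t\Lap}$. By \eqref{eq:res} and the Arzel\`a--Ascoli theorem, $\F_0$ embeds compactly in $L^2(\nu)$. Hence $-\Lap$ has an orthonormal basis of eigenfunctions $\varphi_k$, with eigenvalues $\lambda_k>0$, whose span is dense in $\F_0$. Expansion in this basis gives, for $t>0$, $v\in L^2(\nu)$ and $\psi\in\F_0$,
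\begin{gather}
\E(P_tv)+t^{-1}\|P_tv\|_\nu^2\le t^{-1}\|v\|_\nu^2,\qquad \|\Lap P_tv\|_\nu\le t^{-1}\|v\|_\nu,\label{eq:sp1}\\
\int_0^\infty\E(P_tv)\,dt=\tfrac12\|v\|_\nu^2,\qquad \E(P_t\psi)\le\E(\psi),\qquad \|\Lap P_t\psi\|_\nu^2\le t^{-1}\E(\psi).\label{eq:sp2}
\end{gather}

\subsubsection*{The Kusuoka measure and the gradient}

Let $\mathbf P$ be the orthogonal projection of $\mathbb R^3$ onto $(1,1,1)^\perp$. Let
\[
\mathbf A_1=\frac15\begin{bmatrix}5&0&0\\2&2&1\\2&1&2\end{bmatrix},
\]
and let $\mathbf A_2,\mathbf A_3$ be its conjugates by the transpositions $(12)$ and $(13)$. The Kusuoka measure is the Borel probability measure on $\SG$ given by
\[
\mu(\SG_w)=\tfrac12(5/3)^m\,\|\mathbf P\mathbf A_{w_m}\cdots\mathbf A_{w_1}\|_{\mathrm{HS}}^2,\qquad |w|=m,
\]
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. Of the gradient $\nabla:\F\to L^2(\mu)$ we use only that it is linear and that $\|\nabla v\|_\mu^2=\E(v)$. The following bound is known (see \cite{OT14} and \cite[Corollary 3.9]{LQ19}).

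\begin{lem}\label{lem:mu}
If $|w|=m$, then $\mu(\SG_w)\le(3/5)^m=5^{-\gamma m}$.
\end{lem}

\begin{proof}
The matrix $\mathbf P\mathbf A_1$ has the orthogonal eigenvectors $(1,1,1)$, $(-2,1,1)$, $(0,1,-1)$, with eigenvalues $0$, $3/5$, $1/5$. By symmetry, each $\mathbf P\mathbf A_i$ has operator norm $3/5$ and satisfies $\mathbf P\mathbf A_i=\mathbf P\mathbf A_i\mathbf P$. So $\mathbf P\mathbf A_{w_m}\cdots\mathbf A_{w_1}$ has operator norm at most $(3/5)^m$ and rank at most $2$.
\end{proof}

\section{Sobolev inequalities and smoothing}\label{sec:sob}

The aim of this section is \eqref{eq:key}. We first compare $\mu$ with $\nu$ on the cells which the heat flow crosses in time $t$.

\begin{lem}\label{lem:sob}
For $v\in\F_0$ and $t>0$,
\[
\|v\|_\infty^2\le Ct^{\gamma}\big[\E(v)+t^{-1}\|v\|_\nu^2\big],\qquad
\|v\|_\mu^2\le Ct^{2\gamma}\big[\E(v)+t^{-1}\|v\|_\nu^2\big].
\]
\end{lem}

\begin{proof}
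For $t>1$ use \eqref{eq:poin}. Otherwise choose $m\ge0$ with $5^{-m-1}<t\le5^{-m}$. Every $h\in\F$ satisfies $\min|h|\le\|h\|_\nu$, and hence $\|h\|_\infty^2\le C[\E(h)+\|h\|_\nu^2]$ by \eqref{eq:res}. Taking $h=v\circ\mathbf F_w$ and summing by \eqref{eq:ss}, we get
\[
\sum_{|w|=m}\max_{\SG_w}v^2\le C\,5^{-\gamma m}\big[\E(v)+5^m\|v\|_\nu^2\big]\le Ct^\gamma\big[\E(v)+t^{-1}\|v\|_\nu^2\big].
\]
The left side is at least $\|v\|_\infty^2$. By Lemma \ref{lem:mu}, it is also at least $5^{\gamma m}\|v\|_\mu^2\ge(5t)^{-\gamma}\|v\|_\mu^2$.
\end{proof}

Applied to $P_tv$, Lemma \ref{lem:sob} and \eqref{eq:sp1} give
\begin{equation}\label{eq:P}
\|P_tv\|_\infty\le Ct^{(\gamma-1)/2}\|v\|_\nu,\qquad \|P_tv\|_\mu\le Ct^{\gamma-1/2}\|v\|_\nu,\qquad v\in L^2(\nu).
\end{equation}

\begin{defn}
For $t>0$, let $Q_t:L^2(\mu)\to L^2(\nu)$ be the adjoint of $P_t:L^2(\nu)\to L^2(\mu)$; that is, $\langle Q_tg,v\rangle_\nu=\langle g,P_tv\rangle_\mu$.
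\end{defn}

The function $Q_tg$ is the one denoted by $P_t(g\mu)$ in \eqref{eq:key}. The definition gives $Q_{t+s}=P_sQ_t$. Therefore $t\mapsto Q_t$ is a smooth family of bounded operators from $L^2(\mu)$ to $\F_0$, and $\partial_tQ_t=\Lap Q_t$.

\begin{lem}\label{lem:Q}
If $\|g\|_\mu\le1$ and $t>0$, then
\begin{align}
\|Q_tg\|_\nu&\le Ct^{\gamma-1/2},& \E(Q_tg)^{1/2}&\le Ct^{\gamma-1},\label{eq:Q1}\\
\|Q_tg\|_\infty&\le Ct^{\theta-1},& \|\partial_tQ_tg\|_\infty&\le Ct^{\theta-2}.\label{eq:Q2}
\end{align}
\end{lem}

\begin{proof}
The first bound is dual to the second bound in \eqref{eq:P}. For the others, write $Q_t=P_{t/2}Q_{t/2}$ and $\partial_tQ_t=P_{t/3}(\Lap P_{t/3})Q_{t/3}$, and apply \eqref{eq:sp1} and \eqref{eq:P} to the remaining factors. Note that $(\gamma-1)/2+(\gamma-1/2)=\theta-1$.
\end{proof}

\section{Semi-linear parabolic equations}\label{sec:pde}

Fix $T>0$ and $\psi\in L^2(\nu)$. The problem to be solved is
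\begin{equation}\label{eq:pde}
\left\{\begin{aligned}
&\partial_tu\,d\nu=\Lap u\,d\nu+f(t,x,u,\nabla u)\,d\mu\quad\text{in }(0,T]\times(\SG\setminus\V_0),\\
&u=0\ \text{ on }(0,T]\times\V_0,\qquad u(0)=\psi .
\end{aligned}\right.
\end{equation}
Here $f:[0,T]\times\SG\times\mathbb R^2\to\mathbb R$ is a Borel function such that, for some $K>0$,
\begin{gather}
|f(t,x,y,z)-f(t,x,\bar y,\bar z)|\le K\big(|y-\bar y|+|z-\bar z|\big),\tag{A.1}\label{A1}\\
f_0:=f(\cdot,\cdot,0,0)\in L^2(0,T;L^2(\mu)).\tag{A.2}\label{A2}
\end{gather}

\begin{defn}\label{def:weak}
A \emph{weak solution} of \eqref{eq:pde} is a function $u\in L^2(0,T;\F_0)$, with a weak derivative $\partial_tu\in L^2(0,T;\F_0^*)$, such that $u(t)\to\psi$ in $L^2(\nu)$ as $t\to0$ and, for every $v\in\F_0$,
\[
\langle\partial_tu(t),v\rangle=-\E(u(t),v)+\langle f(t,\cdot,u(t),\nabla u(t)),v\rangle_\mu\quad\text{for a.e. }t.
\]
\end{defn}

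Functions which agree for a.e.\ $t$ are identified. We put
\[
\|u\|_*=\|u\|_{L^\infty(0,T;L^2(\nu))}+\|u\|_{L^2(0,T;\F)}+\|\partial_tu\|_{L^2(0,T;\F_0^*)}.
\]
For $\beta>0$ and a function $u$ with values in $\F_0$ or in $L^2(\mu)$, let $\|u\|_{p,\beta}$ be the norm of $e^{-\beta t}u(t)$ in $L^p(0,T;\F_0)$ or in $L^p(0,T;L^2(\mu))$ respectively. It is equivalent to the unweighted norm, within a factor $e^{\beta T}$. We begin with the convolution
\[
(Q*g)(t)=\int_0^tQ_s\,g(t-s)\,ds .
\]

\begin{lem}\label{lem:conv}
Let $g\in L^p(0,T;L^2(\mu))$, where $p=2$ or $p=\infty$.

\smallskip\noindent
(a) $Q*g\in C([0,T];L^2(\nu))$, and $\|(Q*g)(t)\|_\nu\le Ct^\gamma\|g\|_{L^2(0,T;L^2(\mu))}$.

\smallskip\noindent
(b) $Q*g\in L^p(0,T;\F_0)$, and $\|Q*g\|_{p,\beta}\le C\beta^{-\gamma}\|g\|_{p,\beta}$ for every $\beta>0$.

\smallskip\noindent
(c) If $p=\infty$ and $G=\|g\|_{L^\infty(0,T;L^2(\mu))}$, then for all $0\le s\le t\le T$,
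\[
\E\big((Q*g)(t)\big)^{1/2}\le CGt^\gamma,\qquad \|(Q*g)(t)-(Q*g)(s)\|_\infty\le CG(t-s)^\theta .
\]
\end{lem}

\begin{proof}
Extend $g$ by zero. Since $s^{\gamma-1/2}\in L^2(0,T)$, part (a) follows from \eqref{eq:Q1}, the Cauchy--Schwarz inequality and the continuity of translations in $L^2$. Again by \eqref{eq:Q1},
\[
e^{-\beta t}\int_0^t\E\big(Q_sg(t-s)\big)^{1/2}ds\le C\int_0^t e^{-\beta s}s^{\gamma-1}\cdot e^{-\beta(t-s)}\|g(t-s)\|_\mu\,ds .
\]
As $\int_0^\infty e^{-\beta s}s^{\gamma-1}ds=\Gamma(\gamma)\beta^{-\gamma}$, Young's convolution inequality gives (b). The same display with $\beta=0$ gives the first bound in (c). Finally, with $\delta=t-s$,
\[
(Q*g)(t)-(Q*g)(s)=\int_0^\delta Q_rg(t-r)\,dr+\int_0^s(Q_{r+\delta}-Q_r)g(s-r)\,dr .
\]
By \eqref{eq:Q2} and $0<\theta<1$, the supremum norm of the right side is at most
\[
CG\Big(\int_0^\delta r^{\theta-1}dr+\int_0^\infty\big[r^{\theta-1}-(r+\delta)^{\theta-1}\big]dr\Big)=\frac{2CG}{\theta}\,\delta^\theta.\qedhere
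\]
\end{proof}

\begin{prop}\label{prop:lin}
Suppose that $f=g(t,x)$ with $g\in L^2(0,T;L^2(\mu))$. Then $u(t)=P_t\psi+(Q*g)(t)$ is the unique weak solution of \eqref{eq:pde}, and
\begin{equation}\label{eq:lin}
\|u\|_*\le C_T\big(\|\psi\|_\nu+\|g\|_{L^2(0,T;L^2(\mu))}\big).
\end{equation}
\end{prop}

\begin{proof}
The coefficients $c_k(t)=\langle u(t),\varphi_k\rangle_\nu$ of any weak solution are absolutely continuous and solve
\begin{equation}\label{eq:ode}
c_k'=-\lambda_kc_k+\langle g,\varphi_k\rangle_\mu,\qquad c_k(0)=\langle\psi,\varphi_k\rangle_\nu .
\end{equation}
This proves uniqueness. Now let $u(t)=P_t\psi+(Q*g)(t)$. Its coefficients solve \eqref{eq:ode}, because $\langle Q_sh,\varphi_k\rangle_\nu=e^{-\lambda_ks}\langle h,\varphi_k\rangle_\mu$. By Lemma \ref{lem:conv} and \eqref{eq:sp2}, $u$ belongs to $C([0,T];L^2(\nu))\cap L^2(0,T;\F_0)$, $u(0)=\psi$, and the first two terms of $\|u\|_*$ satisfy \eqref{eq:lin}. By \eqref{eq:poin}, the functional $\ell(t)=-\E(u(t),\cdot)+\langle g(t),\cdot\rangle_\mu$ has norm at most $\E(u(t))^{1/2}+C\|g(t)\|_\mu$ in $\F_0^*$. By \eqref{eq:ode}, the identity $u(t)=\psi+\int_0^t\ell(s)\,ds$ holds when tested against any $\varphi_k$, and hence in $\F_0^*$. Thus $\partial_tu=\ell$, which gives both the equation and the rest of \eqref{eq:lin}.
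\end{proof}

We come to the theorem of Liu and Qian. In \cite[Theorem 4.16]{LQ19}, part (b) is stated for $f_0=0$ and for time exponents smaller than $\theta$.

\begin{thm}\label{thm:main}
Assume \eqref{A1} and \eqref{A2}.

\smallskip\noindent
(a) For every $\psi\in L^2(\nu)$, the problem \eqref{eq:pde} has a unique weak solution $u$, and
\begin{equation}\label{eq:apriori}
\|u\|_*\le C_{K,T}\big(\|\psi\|_\nu+\|f_0\|_{L^2(0,T;L^2(\mu))}\big).
\end{equation}
If $\tilde u$ is the weak solution with initial value $\tilde\psi\in L^2(\nu)$, then
\begin{equation}\label{eq:stab}
\|u-\tilde u\|_*\le C_{K,T}\|\psi-\tilde\psi\|_\nu .
\end{equation}

\noindent
(b) Suppose also that $\psi\in\F_0$ and that $M=\E(\psi)^{1/2}+\|f_0\|_{L^\infty(0,T;L^2(\mu))}$ is finite. Then
\begin{equation}\label{eq:energy}
\sup_{0\le t\le T}\|u(t)\|_\F\le C_{K,T}M,
\end{equation}
and for $0\le s\le t\le T$ and $x,y\in\SG$,
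\begin{equation}\label{eq:holder}
|u(t,x)-u(s,y)|\le C_{K,T}M\big[R(x,y)^{1/2}+(t-s)^\theta+t^{\gamma/2}-s^{\gamma/2}\big].
\end{equation}
In particular, $u$ is jointly continuous on $[0,T]\times\SG$. It is $\frac12$-H\"older continuous in $x$ for the resistance metric, and H\"older continuous in $t$, locally on $(0,T]$, with every exponent up to and including $\theta=\frac32(1-d_s/2)$.
\end{thm}

\begin{proof}
Put $N(u)(t)=f(t,\cdot,u(t),\nabla u(t))$. Then $N(0)=f_0$, and by \eqref{A1} and \eqref{eq:poin},
\begin{equation}\label{eq:lip}
\|N(u)(t)-N(v)(t)\|_\mu\le CK\,\E\big(u(t)-v(t)\big)^{1/2}.
\end{equation}
So $N$ maps $L^2(0,T;\F_0)$ into $L^2(0,T;L^2(\mu))$. By Proposition \ref{prop:lin}, the weak solutions of \eqref{eq:pde} are exactly the fixed points in $L^2(0,T;\F_0)$ of
\[
\Phi(u)=P_{\cdot}\psi+Q*N(u).
\]
Let $p=2$ in case (a) and $p=\infty$ in case (b). By \eqref{eq:sp2}, Lemma \ref{lem:conv}(b) and \eqref{eq:lip}, $\Phi$ maps $L^p(0,T;\F_0)$ into itself, and
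\[
\|\Phi(u)-\Phi(v)\|_{p,\beta}\le CK\beta^{-\gamma}\|u-v\|_{p,\beta}.
\]
Fix $\beta=\beta(K)$ with $CK\beta^{-\gamma}\le\frac12$. Then $\Phi$ has a unique fixed point $u$ in $L^p(0,T;\F_0)$, and
\begin{equation}\label{eq:fix}
\|u\|_{p,\beta}\le2\|\Phi(0)\|_{p,\beta}\le2\|P_\cdot\psi\|_{p,\beta}+C\beta^{-\gamma}\|f_0\|_{p,\beta}.
\end{equation}

(a) Existence and uniqueness have just been proved. By \eqref{eq:fix}, \eqref{eq:sp2} and \eqref{eq:lip}, the norm of $N(u)$ in $L^2(0,T;L^2(\mu))$ is bounded by the right side of \eqref{eq:apriori}. So \eqref{eq:lin} gives \eqref{eq:apriori}. Next,
\[
u-\tilde u=P_\cdot(\psi-\tilde\psi)+Q*\big(N(u)-N(\tilde u)\big),
\]
whence $\|u-\tilde u\|_{2,\beta}\le2\|P_\cdot(\psi-\tilde\psi)\|_{2,\beta}\le2\|\psi-\tilde\psi\|_\nu$. Now \eqref{eq:lip} and \eqref{eq:lin} give \eqref{eq:stab}.

(b) The fixed point for $p=\infty$ lies in $L^2(0,T;\F_0)$, so it is the weak solution. By \eqref{eq:fix}, \eqref{eq:sp2} and \eqref{eq:lip}, the norm of $N(u)$ in $L^\infty(0,T;L^2(\mu))$ is at most $C_{K,T}M$. Applying Lemma \ref{lem:conv}(c) to $u(t)=P_t\psi+(Q*N(u))(t)$ gives \eqref{eq:energy}, and \eqref{eq:res} then gives the term $R(x,y)^{1/2}$ in \eqref{eq:holder}. The same lemma bounds the time increment of $Q*N(u)$ by $C_{K,T}M(t-s)^\theta$. Lastly, by \eqref{eq:P} and \eqref{eq:sp2},
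\[
\|\partial_rP_r\psi\|_\infty=\|P_{r/2}\Lap P_{r/2}\psi\|_\infty\le Cr^{\gamma/2-1}\E(\psi)^{1/2}.
\]
Integrating over $(s,t)$, and noting that $P_r\psi\to\psi$ in $\F_0$ as $r\to0$, we obtain the remaining term in \eqref{eq:holder}.
\end{proof}

\section{On the formulation of the theorem}\label{sec:form}

This section explains why the dual space in Definition \ref{def:weak} is $\F_0^*$, and why H\"older continuity in time has to be understood locally on $(0,T]$. We use $m$-harmonic functions, that is, functions of least energy with prescribed values on $\V_m$. Suppose that these values lie in $[-1,1]$ and that at most three of them are non-zero. Such a function $\eta$ is bounded by $1$ and supported in at most six cells of level $m$, and its energy is $(5/3)^m$ times the sum of its squared increments along the edges of these cells. Hence
\begin{equation}\label{eq:tent}
\E(\eta)\le C\,5^{\gamma m},\qquad \|\eta\|_\nu^2\le C\,3^{-m}=C\,5^{(\gamma-1)m}.
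\end{equation}

The space $\F^{-1}$ of \cite[Definition 4.5]{LQ19} is the dual $\F^*$ of $\F$. A weak solution with derivative in $L^2(0,T;\F^*)$ is also one in the sense of Definition \ref{def:weak}, so our uniqueness assertion covers it. Existence in that sense is settled by the next result.

\begin{prop}\label{prop:dual}
(a) There is a $\psi\in L^2(\nu)$ for which $P_\cdot\psi$, the solution for $f=0$, has no weak derivative in $L^2(0,T;\F^*)$.

\smallskip\noindent
(b) The estimates \eqref{eq:apriori} and \eqref{eq:stab} hold with $\F^*$ in place of $\F_0^*$ if $u$ and $\tilde u$ are replaced by $u-P_\cdot\psi$ and $\tilde u-P_\cdot\tilde\psi$. If $\psi\in\F_0$, then $u$ itself has a weak derivative in $L^2(0,T;\F^*)$.
\end{prop}

\begin{proof}
(a) Suppose not. As $1\in\F$, the function $\langle P_t\psi,1\rangle_\nu$ then belongs to $H^1(0,T)$ for every $\psi$, so $|\langle\psi,1-P_t1\rangle_\nu|\le C_\psi t^{1/2}$ for $t\le T$. The uniform boundedness principle gives $\|1-P_t1\|_\nu\le C_Tt^{1/2}$, and \eqref{eq:P} gives $\|P_t1-P_{2t}1\|_\infty\le C_Tt^{\gamma/2}$. Hence $P_t1$ converges uniformly along $t=2^{-n}T$, necessarily to $1$. This is impossible, since $P_t1$ vanishes on $\V_0$.

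(b) We show that $\|\partial_t(Q*g)\|_{L^2(0,T;\F^*)}\le C_T\|g\|_{L^2(0,T;L^2(\mu))}$. The first assertion follows on taking $g=N(u)$ and $g=N(u)-N(\tilde u)$. So does the second, because $\int_0^\infty\|\Lap P_t\psi\|_\nu^2\,dt=\frac12\E(\psi)$.

Since $\F_0$ has codimension three in $\F$, and in view of \eqref{eq:lin}, it suffices to bound the derivative of
\[
a(t)=\langle(Q*g)(t),h\rangle_\nu=\int_0^t\langle g(s),P_{t-s}h\rangle_\mu\,ds
\]
in $L^2(0,T)$, for a fixed $h\in\F$ with $\|h\|_\infty\le1$. For $5^{-m-1}<t\le5^{-m}$, $m\ge0$, let $\eta$ be the $m$-harmonic function equal to $h$ on $\V_0$ and to $0$ on $\V_m\setminus\V_0$. Then $h-\eta\in\F_0$, and by \eqref{eq:sp1}, \eqref{eq:sp2} and \eqref{eq:tent},
\[
\|\Lap P_th\|_\nu\le t^{-1/2}\E(h-\eta)^{1/2}+t^{-1}\|\eta\|_\nu\le C_ht^{-(1+\gamma)/2}.
\]
For $t>1$ the final bound follows from \eqref{eq:sp1}. By \eqref{eq:P}, the $L^2(\mu)$-valued function $k(t)=P_th$ therefore satisfies $\|k'(t)\|_\mu\le C_ht^{\gamma/2-1}$, which is integrable on $(0,T)$. Thus $k(0+)$ exists, and $a$ is absolutely continuous with
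\[
a'(t)=\langle g(t),k(0+)\rangle_\mu+\int_0^t\langle g(s),k'(t-s)\rangle_\mu\,ds .
\]
Young's convolution inequality gives the required bound.
\end{proof}

\begin{prop}
Let $x\in\V_1\setminus\V_0$ and $\alpha>\gamma/2$. There is a $\psi\in\F_0$ such that $t\mapsto P_t\psi(x)$ is not uniformly $\alpha$-H\"older continuous on $(0,T]$.
\end{prop}

\begin{proof}
Otherwise the uniform boundedness principle gives $|P_t\psi(x)-\psi(x)|\le C_{\alpha,T}\,t^\alpha\E(\psi)^{1/2}$ for all $\psi\in\F_0$ and $t\le T$. Take for $\psi$ the $m$-harmonic function equal to $1$ at $x$ and to $0$ elsewhere on $\V_m$. By \eqref{eq:P} and \eqref{eq:tent}, $\|P_t\psi\|_\infty\le C(5^mt)^{(\gamma-1)/2}$. This is at most $\frac12$ for $t=b\,5^{-m}$, if $b$ is a large enough universal constant. Hence $\frac12\le C_{\alpha,T}\,5^{(\gamma/2-\alpha)m}$ for all large $m$, a contradiction.
\end{proof}

\end{document}
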